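\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\title{A Dirac Theorem for Random Graph Models\\ with Limited Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a random graph on $n$ vertices in which every edge is present with probability at least $p$, independently of the graph spanned by the other $n-2$ vertices. The Lov\'asz Local Lemma shows that $G$ is Hamiltonian with positive probability if $p>3/4$, and for a Hamilton cycle fixed in advance this constant is optimal. We prove that when any Hamilton cycle will do, the threshold is Dirac's constant $1/2$. Moreover, for every fixed $p>1/2$ the expected number of Hamilton cycles is at least $(p-o(1))^n\,n!$, just as for independent edges. For $p=1/2$ it can be zero.

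This answers the Hamiltonicity question of Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl for $1$-independent and for edge-subgraph independent random graphs. It also extends McGuigan's recent proof of the Multipartite Dirac Conjecture from coloring models to every model satisfying the hypothesis of the lopsided Local Lemma, and adds an optimal count.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL)~\cite{EL} certifies that a prescribed list of likely events can occur together, provided that each depends on few of the others. For example, let $G$ be a random graph on $n$ vertices in which every edge is present with probability at least $p$ and is independent of everything that happens away from its endpoints. Fix a Hamilton cycle of $K_n$. Each of its edges interacts with only two others, so Shearer's sharp form of the lemma~\cite{Shearer} shows that the whole cycle is present with positive probability once $p>3/4$. This constant cannot be lowered. For every $p<3/4$ and large $n$ there are models in which the chosen cycle never appears~\cite{Nagy,DFH}.

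Usually one does not care which cycle appears. The LLL cannot profit from this freedom, because together the cycles use all edges of $K_n$, and then the dependency degree is linear in $n$. Lengler, Martinsson, Petrova, Schnider, Steiner, Weber and Welzl~\cite{LMPSSWW} began a systematic study of global properties in this regime. They treated connectivity and named Hamiltonicity among the next cases. This leads to the following question.\medskip

\parbox{0.92\textwidth}{
For which $p$ must such a random graph contain \emph{some} Hamilton cycle with positive probability, and how many Hamilton cycles must it contain on average?
}\medskip

\noindent A main finding of~\cite{LMPSSWW} is that the answer to such a question can depend on the exact meaning of independence. We recall the three strongest of their five notions and add a fourth, in order of decreasing strength.

\begin{definition}[Coloring model]
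Each vertex independently draws a color from its own distribution. Each pair of vertices has a fixed rule that decides from their two colors whether they are adjacent.
\end{definition}

\begin{definition}[Subgraph independence, or $1$-independence]
The graphs $G[U]$ and $G[U']$ are independent whenever $U$ and $U'$ are disjoint vertex sets.
\end{definition}

\begin{definition}[Edge-subgraph independence]
For every pair $uv$, the event $uv\in G$ is independent of the graph $G-u-v$.
\end{definition}

\begin{definition}[Lov\'asz condition]\label{def:lovasz}
The distribution satisfies the \emph{Lov\'asz condition with parameter $p$} if $\Pr[uv\in G \text{ and } \mathcal{E}]\ge p\cdot\Pr[\mathcal{E}]$ for every pair $uv$ and every event $\mathcal{E}$ determined by $G-u-v$.
\end{definition}

Definition~\ref{def:lovasz} is the one-sided hypothesis of the lopsided LLL~\cite{ES}, imposed for all events away from an edge. A model of any of the first three kinds satisfies it if all its edge probabilities are at least $p$. We show that Hamiltonicity has threshold $1/2$ under all four conditions; see Table~\ref{tab:bounds}. This contrasts with connectivity, whose threshold separates coloring models from subgraph independent ones~\cite{LMPSSWW}.

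\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
Condition & Previously known & This paper\\
\hline
Coloring model & $1/2$~\cite{BFS,McGuigan} & $1/2$\\
Subgraph independence & between $1/2$ and $3/4$ & $1/2$\\
Edge-subgraph independence & between $1/2$ and $3/4$ & $1/2$\\
Lov\'asz condition & between $1/2$ and $3/4$ & $1/2$
\end{tabular}
\caption{The limiting threshold for Hamiltonicity with positive probability. Above the threshold, we also determine in every row the least possible expected number of Hamilton cycles, up to a factor $e^{o(n)}$.}
\label{tab:bounds}
\end{table}

\subsection{Related Work and Examples}

Dirac's theorem~\cite{Dirac} states that minimum degree $n/2$ forces a Hamilton cycle. Cuckler and Kahn~\cite{CK} proved that minimum degree $pn$, for $p\ge1/2$, forces $(p-o(1))^n\,n!$ of them. Our result has the same form, but it cannot be obtained by applying these theorems to a typical outcome. Two coloring models show why.

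In the first, each vertex is red with a fixed probability $\theta\in(1/2,1)$ and blue otherwise, and vertices of equal color are adjacent. The edge probability exceeds $1/2$, yet the graph is disconnected unless all vertices agree. In the second, each vertex is red with probability $0.3$, and a pair is an edge if it has a red endpoint. The edge probability is $0.51$, yet there is typically an independent set of about $0.7n$ vertices. In both models Hamiltonicity is exponentially unlikely, and a proof must steer around both obstacles at once.

Subgraph independent models are a standard tool in percolation theory~\cite{LSS,BB}. Day, Falgas-Ravry and Hancock~\cite{DFH} proved that their connectivity threshold on $K_n$ is $\frac12(1-\tan^2\frac{\pi}{2n})$. Lengler et al.~\cite{LMPSSWW} showed that the connectivity threshold of coloring models tends to $(3-\sqrt5)/2$. For edge-subgraph independence they left a gap between $1/2$ and $3/4$.

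Coloring models are equivalent to random transversals of weighted multipartite graphs. In that language, Badakhshian, Falgas-Ravry and Sharifzadeh~\cite{BFS} showed that the Hamiltonicity threshold is slightly larger than $1/2$ for each $n\ge4$, and conjectured that it tends to $1/2$. McGuigan~\cite{McGuigan} recently proved this Multipartite Dirac Conjecture, and this is the closest earlier result. That proof builds the cycle by choosing colors for the vertices, so it does not apply to models without colors. It also treats the host graph $K_{n,n}$, which we do not consider.

\subsection{Detailed Results}

\begin{theorem}\label{thm:main}
For every $p>1/2$ and $0<\eps<p-1/2$ there is an $n_0$ with the following property. If $G$ is a random graph on $n\ge n_0$ vertices that satisfies the Lov\'asz condition with parameter $p$, then
\[
\E[\text{number of Hamilton cycles of }G]\ \ge\ (p-\eps)^n\,n!.
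\]
In particular, some fixed Hamilton cycle of $K_n$ is present with probability at least $(p-\eps)^n$.
\end{theorem}

The base $p$ is optimal, as $G_{n,p}$ shows. The range of $p$ is optimal as well, by a simple variant of the construction in~\cite{BFS}.

\begin{proposition}\label{prop:lower}
For every $n\ge3$ there is a coloring model with all edge probabilities at least $1/2$ that is never Hamiltonian.
\end{proposition}

For $X\in\{\mathrm{col},\mathrm{sub},\mathrm{esub}\}$, let $\rho^{\mathrm{ham}}_X(n)$ be the infimum of those $p$ for which every model of type $X$ with edge probabilities at least $p$ is Hamiltonian with positive probability.

\begin{corollary}\label{cor:thresholds}
Each of $\rho^{\mathrm{ham}}_{\mathrm{col}}(n)$, $\rho^{\mathrm{ham}}_{\mathrm{sub}}(n)$ and $\rho^{\mathrm{ham}}_{\mathrm{esub}}(n)$ tends to $1/2$.
\end{corollary}

Hamiltonian graphs are connected, so together with the lower bound of~\cite{DFH} this also shows that the connectivity threshold for edge-subgraph independence tends to $1/2$. Applied to a uniformly random transversal, Theorem~\ref{thm:main} gives an optimal counting version of the Multipartite Dirac Conjecture.

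\begin{corollary}\label{cor:partite}
Fix $p>1/2$. An $n$-partite graph with parts $V_1,\dots,V_n$ and density at least $p$ between any two parts has at least $(p-o(1))^n\,n!\prod_i|V_i|$ cycles that meet each part exactly once.
\end{corollary}

\subsection{Open Questions}

Our results are asymptotic, and the proof gives a very large $n_0$. It would be interesting to know how quickly $\rho^{\mathrm{ham}}_{\mathrm{sub}}(n)$ and $\rho^{\mathrm{ham}}_{\mathrm{esub}}(n)$ approach $1/2$, and whether they agree for large $n$. The proof does not apply to matching independence, the next weaker notion in~\cite{LMPSSWW}.

One may also replace the cycle by other spanning graphs. Does the Lov\'asz condition with $p>1/2$ guarantee every spanning tree of bounded degree? Does it guarantee every bipartite spanning graph of bounded degree and sublinear bandwidth?

\subsection{Proof Techniques}

The constant $1/2$ enters twice. First, a graph of density greater than $1/2$ has a spectral gap. Hence a long random closed walk in it mixes quickly, and two such walks can almost always be merged by exchanging two edges. We split nearly all vertices into blocks of constant size and condition on each block being a cycle. As long as a constant number of vertices remain unconditioned, symmetry lets us treat any few blocks as random closed walks in a dense graph. This remains true after arbitrary conditioning on the other blocks. So the events that consecutive blocks can be merged satisfy the hypothesis of the LLL with probability close to $1$.

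The main difficulty lies in the last unconditioned vertices. The usual absorbing method~\cite{RRS} would prepare for them in advance, but under the Lov\'asz condition later conditioning may destroy any such preparation. Instead we set aside several layers of vertices, of rapidly decreasing sizes, whose members can trade places with the last vertices. This makes the property of being absorbable spread along edges, up to a tiny error. Then the constant $1/2$ enters again, through a three-term recursion which shows that all remaining vertices are absorbable with positive probability.

Several ingredients are classical. The limit law of the closed walks is Parry's Markov chain~\cite{Parry}, and vertices are inserted into cycles by rotations in the style of P\'osa~\cite{Posa}. The final recursion is an approximate form of the one satisfied by the connectivity function in~\cite{DFH}.

\subsection{Paper Overview}

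Section~\ref{sec:prelim} collects two probabilistic tools. Section~\ref{sec:walks} is deterministic and studies closed walks in dense graphs. Section~\ref{sec:bounds} proves Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix $p$ and $\eps$ as in Theorem~\ref{thm:main}, and put $q=1-p$ and $\alpha=p-\eps/2$. Thus $1/2<\alpha<p$. Let $G$ satisfy the Lov\'asz condition with parameter $p$. Inside expectations we identify events with their indicator functions. By linearity,
\begin{equation}\label{eq:lovasz}
\E\big[h\cdot\one(uv\notin G)\big]\le q\,\E[h]\qquad\text{whenever $h\ge0$ is a function of $G-u-v$.}
\end{equation}
Relabeling the vertices by a uniformly random permutation preserves \eqref{eq:lovasz} and the expected number of Hamilton cycles. So we assume that \emph{the law of $G$ is invariant under all permutations of the vertices}.

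The \emph{density} of a graph $H$ on a vertex set $U$ is $d(H)=2e(H)/|U|^2$. We call $H$ \emph{dense} if $d(H)\ge\alpha$.

\begin{lemma}\label{lem:dense}
For every $\theta>0$ there is an $m_0$ such that for every vertex set $U$ with $|U|\ge m_0$ and every function $h\ge0$ of $G-U$,
\[
\E\big[h\cdot\one(G[U]\text{ is not dense})\big]\le\theta\,\E[h].
\]
\end{lemma}

\begin{proof}
Pick $t$ pairs from $U\times U$ uniformly and independently. Given $G$, the probability that none of them is an edge is $(1-d(G[U]))^t$. The $2t$ entries are distinct except with probability at most $2t^2/|U|$, and if they are distinct we may apply \eqref{eq:lovasz} to the pairs one at a time. Hence
\[
\E\big[h\,(1-d(G[U]))^t\big]\le\big(q^t+2t^2/|U|\big)\,\E[h].
\]
By Markov's inequality, the quantity in the lemma is at most $(q^t+2t^2/|U|)(1-\alpha)^{-t}\,\E[h]$. Since $q<1-\alpha$, it suffices to choose first $t$ and then $m_0$ large.
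\end{proof}

We use the LLL in the following form, and include the usual short proof.

\begin{lemma}\label{lem:LLL}
Let $L_1,\dots,L_{N-1}$ be events, let $L_S=\bigcap_{i\in S}L_i$, and let $\eta\le1/8$. Suppose that $\Pr[\overline{L_i}\cap L_S]\le\eta\Pr[L_S]$ whenever $S$ is disjoint from $\{i-1,i,i+1\}$. Then $\Pr[\overline{L_i}\cap L_S]\le2\eta\Pr[L_S]$ for all $i$ and $S$.
\end{lemma}

\begin{proof}
Use induction on $|S|$. We may assume that $i\notin S$, and that $S_0=S\setminus\{i-1,i+1\}$ is smaller than $S$. By induction and a union bound, $\Pr[L_S]\ge(1-4\eta)\Pr[L_{S_0}]\ge\frac12\Pr[L_{S_0}]$. Therefore $\Pr[\overline{L_i}\cap L_S]\le\eta\Pr[L_{S_0}]\le2\eta\Pr[L_S]$.
\end{proof}

\section{Closed Walks in Dense Graphs}\label{sec:walks}

In this section $H$ is a fixed dense graph on a set $U$. Expectations, densities and inner products refer to the uniform measure on $U$ and its powers. Let $W(x,y)=\one(xy\in H)$, viewed as the operator $(Wf)(x)=\E_y[W(x,y)f(y)]$, and let $W^t(x,y)$ be the kernel of its $t$-th power. Let $\lambda$ be the largest eigenvalue of $W$, and let $\varphi\ge0$ be a corresponding eigenvector with $\E[\varphi^2]=1$. Put $\kappa=1/(2\alpha)<1$.

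\begin{lemma}\label{lem:spectrum}
We have $\alpha\le\lambda\le1$, $\ \varphi\le2$, and $\sqrt\alpha\le\E[\varphi]\le1$. For all $t\ge2$ and $x,y\in U$,
\[
\big|\lambda^{-t}W^t(x,y)-\varphi(x)\varphi(y)\big|\le4\kappa^t.
\]
\end{lemma}

\begin{proof}
We have $\lambda\ge\langle1,W1\rangle=d(H)\ge\alpha$ and $\lambda=\langle\varphi,W\varphi\rangle\le\E[\varphi]^2\le1$. Writing $W_x=W(x,\cdot)$, we also have $\lambda\varphi(x)=\langle W_x,\varphi\rangle\le1$, so $\varphi\le2$.

The squares of all eigenvalues sum to $d(H)\le\lambda$. Hence every other eigenvalue has square at most $\lambda-\lambda^2\le1/4$. Now expand $W^t(x,y)=\langle W_x,W^{t-2}W_y\rangle$ in an orthonormal eigenbasis. The term of $\varphi$ is $\lambda^t\varphi(x)\varphi(y)$. The other terms contribute at most $2^{-(t-2)}\|W_x\|\,\|W_y\|\le4\cdot2^{-t}$ in absolute value. Divide by $\lambda^t\ge\alpha^t$.
\end{proof}

Let $a\ge3$ be odd, let $b\ge1$ and $\ell\ge3$, and put $r=a+2b$ and $s=r\ell$. A sequence $T=(t_1,\dots,t_s)$ is a \emph{closed walk} if all cyclically consecutive entries are adjacent. The \emph{marks} of $T$ are the pairs $(x_j,y_j)=(t_{j\ell-1},t_{j\ell})$ for $1\le j\le r$. The first $a$ marks are called \emph{inner}, the next $b$ \emph{incoming}, and the last $b$ \emph{outgoing}.

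\begin{definition}\label{def:link}
A sequence $T$ is \emph{linked to} a sequence $T'$ if, for some $i\le b$, the $i$-th outgoing mark $(x,y)$ of $T$ and the $i$-th incoming mark $(x',y')$ of $T'$ are such that $xx'$ and $yy'$ are edges. The sequence $T$ \emph{accepts} a vertex $u$ if all of the following pairs are edges:
\[
y_1x_3,\ \ y_2x_4,\ \ \dots,\ \ y_{a-2}x_a,\ \ y_{a-1}x_1,\qquad ux_2,\ \ uy_a.
\]
\end{definition}

\begin{observation}\label{obs:rotate}
If $T$ is a cycle that accepts some vertex, then the vertices of $T$ are spanned by a path from $x_2$ to $y_a$ that contains all incoming and outgoing marks.
\end{observation}

\begin{proof}
Deleting the inner marks cuts $T$ into $a$ arcs. Traverse each arc backwards, in the order
\[
x_2\cdots y_1,\quad x_3\cdots y_2,\quad\dots,\quad x_a\cdots y_{a-1},\quad x_1\cdots y_a.
\]
Consecutive arcs are joined by the edges in Definition~\ref{def:link}.
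\end{proof}

\begin{lemma}\label{lem:walks}
There are $\gamma\in(0,1/8)$ and integers $k\ge2$, $a$ and $b$, depending only on $\alpha$, such that the following holds with $\eta=\gamma/(10k)$, for all sufficiently large $\ell$ and every dense graph $H$.
\begin{enumerate}[label=(\roman*)]
\item At least an $\alpha^s/2$ fraction of all sequences in $U^s$ are closed walks.
\item If $T$ and $T'$ are independent uniformly random closed walks, then $T$ is linked to $T'$ with probability at least $1-\eta/2$.
\item If $u$ is a uniformly random vertex and $T_1,\dots,T_k$ are uniformly random closed walks, all independent, then with probability at most $1/2-3\gamma$ no $T_i$ accepts $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the probability law on $U^2$ with density $\pi(x,y)=\varphi(x)W(x,y)\varphi(y)/\lambda$. Among the sequences with given marks, the fraction of closed walks is
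\[
\prod_{j=1}^rW(x_j,y_j)\,W^{\ell-1}(y_j,x_{j+1})=\lambda^s\Big(\prod_{j=1}^r\pi(x_j,y_j)+O_r(\kappa^\ell)\Big),
\]
where $x_{r+1}=x_1$ and we used Lemma~\ref{lem:spectrum}. This gives (i) for large $\ell$. It also shows that the marks of a random closed walk are within total variation distance $O_r(\kappa^\ell)$ of $r$ independent samples from $\pi$, uniformly in $H$. We first compute with such samples.

\emph{Accepting a vertex.} Choose $\xi\in(0,\sqrt\alpha)$ and $\gamma>0$ with $(\sqrt\alpha-\xi)^2=1/2+4\gamma$. Let $\sigma$ be the fraction of vertices $u$ with $\varphi(u)\ge\xi$. By Cauchy--Schwarz, $\sqrt\alpha\le\E[\varphi]\le\xi+\sqrt\sigma$, so $\sigma\ge1/2+4\gamma$. Fix such a vertex $u$ and let $\Gamma$ be its neighborhood. Then
\[
\omega:=\E[\one_\Gamma\varphi^2]\ge\E[\one_\Gamma\varphi]^2=\lambda^2\varphi(u)^2\ge\xi^2/4.
\]
Choose an odd $a\ge3$ with $4\kappa^{2a-1}\le\xi^4/32$, and then $\zeta\in(0,1)$ with $2a\zeta^2\le\xi^4/64$. List the entries of the inner marks as
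\[
(z_1,\dots,z_{2a})=(x_2,y_2,x_4,y_4,\dots,x_{a-1},y_{a-1},x_1,y_1,x_3,y_3,\dots,x_a,y_a).
\]
The vertex $u$ is accepted exactly if this sequence is a walk with both ends in $\Gamma$. Let $\Pr^*$ be the law on $U^{2a}$ with density
\[
\lambda^{-(2a-1)}\varphi(z_1)\varphi(z_{2a})\prod_{i<2a}W(z_i,z_{i+1}).
\]
Since $W\varphi=\lambda\varphi$, this is a probability law under which each $z_i$ has density $\varphi^2$. Comparing densities, the probability that $u$ is accepted equals
\begin{equation}\label{eq:accept}
\lambda^{a-1}\,\E^*\Big[\one_\Gamma(z_1)\one_\Gamma(z_{2a})\prod_{i=2}^{2a-1}\varphi(z_i)\Big].
\end{equation}
Lemma~\ref{lem:spectrum} gives $\Pr^*[z_1,z_{2a}\in\Gamma]\ge\omega^2-4\kappa^{2a-1}\ge\xi^4/32$. Also $\Pr^*[\varphi(z_i)<\zeta]\le\zeta^2$ for every $i$. So \eqref{eq:accept} is at least $2c$, where $2c:=2^{-a}\zeta^{2a}\xi^4/64$. Choose $k\ge2$ with $(1-c)^k\le\gamma$. This fixes $\eta$.

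\emph{Linking.} Let $Q(x,y)=\sqrt{\varphi(x)}\,W(x,y)\sqrt{\varphi(y)}$. Testing against $\sqrt\varphi$ shows that $Q$ has an eigenvalue of at least $\lambda/\E[\varphi]\ge\lambda$. If $(x,y)$ and $(x',y')$ are independent samples from $\pi$, then $xx'$ and $yy'$ are both edges with probability $\lambda^{-2}\operatorname{tr}(Q^4)\ge\lambda^2\ge1/4$. Choose $b$ with $(3/4)^b\le\eta/4$.

Finally, let $\ell$ be so large that the total variation distance above is at most $\min\{c,\eta/8\}$. Then (ii) follows. Each vertex with $\varphi(u)\ge\xi$ is accepted by a random closed walk with probability at least $c$. So the probability in (iii) is at most $(1-\sigma)+(1-c)^k\le1/2-3\gamma$.
\end{proof}

\section{Bounds on the Threshold}\label{sec:bounds}

\subsection{The Lower Bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
One vertex $u$ is always red, one vertex $v$ is always blue, and all other vertices are red or blue uniformly at random. Join vertices of equal color, and also join $u$ to $v$. Every edge has probability at least $1/2$. The edge $uv$ is always a bridge, so there is no Hamilton cycle.
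\end{proof}

\subsection{Blocks, Layers and Free Vertices}\label{sec:setup}

We choose constants in the following order. None of them depends on $n$ or on the law of $G$.
\begin{enumerate}
\item Take $\gamma,k,a,b,\eta$ from Lemma~\ref{lem:walks}. Choose $\ell$ large enough for that lemma and so that $\alpha(6b)^{-1/s}>p-\eps$.
\item Choose $m$ large enough for Lemma~\ref{lem:resample} below. Put $J=m+s$ and
\[
\delta=\min\big\{\gamma/k,\ (p-1/2)\,2^{-J-2}\big\}.
\]
\item For $j=J,J-1,\dots,1$ in turn, choose positive integers $M_j$ and then $K_j$ with
\begin{equation}\label{eq:hierarchy}
M_j\ge\frac{100}{\delta^2}\Big(J+\sum_{i>j}K_iM_i\Big)
\qquad\text{and}\qquad
M_j\,2^{M_j+\dots+M_J}\,e^{-K_j\delta/2}\le\frac\delta J.
\end{equation}
\end{enumerate}
Let $n$ be sufficiently large. Fix a partition of the vertex set into \emph{blocks} $B_1,\dots,B_N$, which are sequences of $s$ vertices each, \emph{layers} $P_1,\dots,P_J$ with $|P_j|=M_j$, and a set $F$ of \emph{free} vertices with $m\le|F|<J$. Only $N$ grows with $n$.

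Let $C_i$ be the event that $B_i$ is a closed walk in $G$, and hence a cycle. Let $L_i$ be the event that $B_i$ is linked to $B_{i+1}$. We write $C_I=\bigcap_{i\in I}C_i$, and $C$ and $L$ for the intersections of all $C_i$ and of all $L_i$.

For a vertex $u$ outside the blocks, let $\chi_1(u)$ be the fraction of blocks that accept $u$. If $u$ is also outside $P_1,\dots,P_j$, let
\[
\chi_{j+1}(u)=\max\Big\{\chi_j(u),\ \frac{\text{number of neighbors of $u$ in }P_j}{M_j}\Big\}.
\]
We want each $w\in P_j$ to have $\chi_j(w)$ bounded away from zero. A hard constraint would be too sensitive to small changes in the graph, so we give $w$ the soft weight
\[
f(w)=\exp\big(-K_j\max\{0,\,\delta-\chi_j(w)\}\big)\in(0,1].
\]
This weight equals $1$ if $\chi_j(w)\ge\delta$. Its logarithm is nondecreasing and $K_j$-Lipschitz in $\chi_j(w)$.

List the layer vertices with $P_1$ first, then $P_2$, and so on. A \emph{partial weight} is the product of $f(w)$ over an initial segment of this list, possibly empty. The product over the whole list is denoted by $g^*$. A partial weight depends only on the graph induced by the blocks and its own initial segment. In particular, it does not involve the free vertices.

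\subsection{Conditioning on the Blocks}

Let $I$ be a set of at most $k$ block indices and let $u\in F$. A \emph{test} for $I$ is an event $\cB$ defined by adjacencies among $u$ and the entries of the blocks $B_i$, $i\in I$. It has \emph{value at most $\beta$} if, in every dense graph, it holds with probability at most $\beta$ when these blocks and $u$ are replaced by independent uniformly random closed walks and a uniformly random vertex. Lemma~\ref{lem:walks} provides two tests:
\begin{itemize}
\item $\overline{L_i}$ is a test for $\{i,i+1\}$ of value at most $\eta/2$.
\item If $|I|=k$, the event $\cB_I$ that no block $B_i$ with $i\in I$ accepts $u$ is a test of value at most $1/2-3\gamma$.
\end{itemize}

\begin{lemma}\label{lem:resample}
If $m$ is large enough, the following holds. Let $1\le|I|\le k$, let $U=F\cup\bigcup_{i\in I}B_i$, and let $h\ge0$ be a function of $G-U$. Then $\E[h\,C_I]\ge(\alpha^s/3)^{|I|}\,\E[h]$. Moreover, every test $\cB$ for $I$ of value at most $\beta\le1$ satisfies
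\[
\E[h\,C_I\,\cB]\le(\beta+\eta/4)\,\E[h\,C_I].
\]
\end{lemma}

\begin{proof}
Consider all tuples in $U^{s|I|+1}$ as candidates for the roles of the blocks and of $u$. Let $t_C$ and $t_\cB$ be the fractions of tuples that satisfy $C_I$ and $C_I\cap\cB$ in $G[U]$. If $G[U]$ is dense, then $t_C\ge(\alpha^s/2)^{|I|}$ by Lemma~\ref{lem:walks}(i), and $t_\cB\le\beta\,t_C$.

Given $\theta>0$, take $m$ so large that Lemma~\ref{lem:dense} applies and at most a $\theta$ fraction of the tuples have a repeated entry. Permuting $U$ changes neither $h$ nor the law of $G$, so all tuples with distinct entries make the same contribution. Hence $\E[h\,C_I]$ and $\E[h\,C_I\,\cB]$ are within $\theta\,\E[h]$ of $\E[h\,t_C]$ and $\E[h\,t_\cB]$, respectively. It follows that
\[
\E[h\,C_I]\ge\big((\alpha^s/2)^{|I|}-2\theta\big)\E[h]
\qquad\text{and}\qquad
\E[h\,C_I\,\cB]\le\beta\,\E[h\,C_I]+3\theta\,\E[h].
\]
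Both claims follow if $\theta$ is small enough in terms of $\alpha$, $s$, $k$ and $\eta$.
\end{proof}

Applying the first claim to one block at a time gives
\begin{equation}\label{eq:blocks}
\Pr[C]\ge(\alpha^s/3)^N.
\end{equation}
Next we add the links. We need to do so in the presence of an arbitrary partial weight.

\begin{lemma}\label{lem:links}
For every partial weight $g$ and every $u\in F$,
\[
\E[g\,C\,L]\ge(1-2\eta)^N\,\E[g\,C]
\qquad\text{and}\qquad
\E\big[g\,C\,L\cdot\one(\chi_1(u)\ge\delta)\big]\ge\tfrac12\,\E[g\,C\,L].
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure obtained by reweighting the law of $G$ by $g\,C$. For a set $I$ of at most $k$ blocks, define $g_I$ in the same way as $g$, but pretending that the blocks in $I$ accept no vertex. This lowers each value $\chi_j(w)$ by at most $k/N$. Since $N$ is large,
\[
g_I\le g\le\exp\Big(\frac kN\sum_jK_jM_j\Big)\,g_I\le(1+\eta)\,g_I.
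\]
Let $S$ be a set of indices of links that involve no block of $I$. Then $h=g_I\,L_S\prod_{i\notin I}C_i$ is a function of $G-U$, with $U$ as in Lemma~\ref{lem:resample}. So every test $\cB$ for $I$ of value at most $\beta$ satisfies
\begin{equation}\label{eq:test}
\mu(\cB\cap L_S)\le(1+\eta)(\beta+\eta/4)\,\mu(L_S).
\end{equation}
For $\cB=\overline{L_i}$ the factor on the right is at most $\eta$. Thus Lemma~\ref{lem:LLL} applies to $\mu$, and the first inequality follows by adding one link at a time.

Now let $|I|=k$, and let $S$ index all links that involve no block of $I$. At most $2k$ links are omitted, so $\mu(L)\ge(1-4k\eta)\mu(L_S)$ by Lemma~\ref{lem:LLL}. By \eqref{eq:test} and $\eta=\gamma/(10k)$,
\[
\mu(\cB_I\mid L)\le\frac{1/2-3\gamma+\eta}{1-4k\eta}\le\frac12-2\gamma.
\]
Average this over all $I$ of size $k$. If $\chi_1(u)<\delta$, then $\cB_I$ holds for at least a $1-k\delta\ge1-\gamma$ fraction of these sets. Hence $\mu(\chi_1(u)<\delta\mid L)\le(1/2-2\gamma)/(1-\gamma)\le1/2$.
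\end{proof}

\subsection{Conditioning on the Layers}

From now on, $\nu$ is the probability measure obtained by reweighting the law of $G$ by $g^*CL$.

\begin{lemma}\label{lem:layers}
We have $\E[g^*CL]\ge2^{-(M_1+\dots+M_J)}(\alpha^s/6)^N$. Moreover, with $\nu$-probability at least $1-\delta$, we have $\chi_j(w)\ge\delta/2$ for all $j$ and all $w\in P_j$.
\end{lemma}

\begin{proof}
Let $g$ be a partial weight, and let $w$ be the next vertex in the list. The function $g\,C\,L$ involves neither $w$ nor any free vertex. By symmetry, the second inequality of Lemma~\ref{lem:links} therefore holds for $w$ too. Since $f(w)=1$ whenever $\chi_1(w)\ge\delta$, we obtain
\begin{equation}\label{eq:half}
\E[g\,f(w)\,C\,L]\ge\tfrac12\,\E[g\,C\,L].
\end{equation}
The first claim follows from \eqref{eq:half}, \eqref{eq:blocks}, and Lemma~\ref{lem:links} with $g=1$.

For the second claim, let $w\in P_j$, and let $g$ be the partial weight of $P_1\cup\dots\cup P_{j-1}$. If $\chi_j(w)<\delta/2$, then $g^*\le e^{-K_j\delta/2}g$. On the other hand, \eqref{eq:half} gives $\E[g^*CL]\ge2^{-(M_j+\dots+M_J)}\E[g\,C\,L]$. Hence
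\[
\nu\big(\chi_j(w)<\delta/2\big)\le2^{M_j+\dots+M_J}e^{-K_j\delta/2}.
\]
By \eqref{eq:hierarchy}, the sum of these bounds over all layer vertices is at most $\delta$.
\end{proof}

The layers were introduced for the sake of the next lemma. It says that a neighbor of a well-attached free vertex is almost always well attached, one level higher.

\begin{lemma}\label{lem:exchange}
For distinct $u,v\in F$ and $1\le j\le J$,
\[
\nu\big(\chi_j(u)\ge\delta,\ \ uv\in G,\ \ \chi_{j+1}(v)<\delta\big)\le4\delta.
\]
\end{lemma}

\begin{proof}
Call this event $\cX$. Fix $w\in P_j$, and let $G'$ be obtained from $G$ by exchanging the labels $u$ and $w$. Before reweighting, $G'$ has the same law as $G$. The events $C$ and $L$ are not affected by the exchange.

Suppose that $G$ satisfies $\cX$, and compare $g^*(G')$ with $g^*(G)$. The factor $f(w)$ equals $1$ in $G'$, because $\chi_j(u)\ge\delta$ in $G$. The other factors from $P_1\cup\dots\cup P_j$ do not change. For $w'\in P_i$ with $i>j$, the value $\chi_i(w')$ changes by at most $1/M_j$. By \eqref{eq:hierarchy},
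\[
g^*(G')\ge\exp\Big(-\frac1{M_j}\sum_{i>j}K_iM_i\Big)\,g^*(G)\ge\tfrac12\,g^*(G).
\]
In $G'$, the vertex $v$ is adjacent to $w$ and has at most $\delta M_j+1\le2\delta M_j$ neighbors in $P_j$. Therefore
\[
\nu(\cX)\le2\,\nu\big(vw\in G\text{ and $v$ has at most $2\delta M_j$ neighbors in }P_j\big).
\]
The average of the right-hand side over $w\in P_j$ is at most $4\delta$.
\end{proof}

\subsection{Conditioning on the Free Vertices}

\begin{lemma}\label{lem:free}
With $\nu$-probability at least $2^{-J}$, every $v\in F$ has $\chi_{J+1}(v)\ge\delta$.
\end{lemma}

\begin{proof}
Write $F=\{v_1,\dots,v_{|F|}\}$. Let $\cA_i$ be the event that $\chi_t(v_t)\ge\delta$ for all $t\le i$, and put $A_i=\nu(\cA_i)$. We show by induction that $A_i\ge A_{i-1}/2$ for all $i$. This suffices, since $|F|<J$ and $\chi_t$ is nondecreasing in $t$. We have $A_0=1$, and $A_1\ge1/2$ by Lemma~\ref{lem:links}.

Let $1\le i<|F|$, and put $u=v_i$ and $v=v_{i+1}$. Consider the events
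\[
\cA_{i-1}\cap\{\chi_i(u)\ge\delta,\ \chi_{i+1}(v)<\delta\}
\qquad\text{and}\qquad
\cA_{i-1}\cap\{\chi_i(v)\ge\delta,\ \chi_{i+1}(u)<\delta\}.
\]
They are disjoint because $\chi_i\le\chi_{i+1}$. By symmetry, each has $\nu$-probability $A_i-A_{i+1}$. By Lemma~\ref{lem:exchange}, the part of their union on which $uv$ is an edge has $\nu$-probability at most $8\delta$. The function $g^*CL\,\cA_{i-1}$ depends only on $G-u-v$, so by \eqref{eq:lovasz} the part on which $uv$ is not an edge has $\nu$-probability at most $qA_{i-1}$. Thus
\[
2(A_i-A_{i+1})\le qA_{i-1}+8\delta.
\]
By induction, $A_{i-1}\le2A_i$ and $A_i\ge2^{-J}$. Since $4\delta\le(p-1/2)2^{-J}$, we conclude that $A_{i+1}\ge pA_i-4\delta\ge A_i/2$.
\end{proof}

\subsection{Assembling the Cycle}

Regard $F$ as a last layer $P_{J+1}$. Call a graph \emph{good} if it satisfies $C$ and $L$, and $\chi_j(w)\ge\delta/2$ for all $j\le J+1$ and all $w\in P_j$. Let $c_0=J+M_1+\dots+M_J$, which bounds the number of vertices outside the blocks.

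\begin{lemma}\label{lem:assemble}
There is a fixed family of $O(n^{c_0}b^N)$ Hamilton cycles of $K_n$ such that every good graph contains one of them.
\end{lemma}

\begin{proof}
Fix a good graph. Call a layer vertex $w$ \emph{grounded} if $\chi_1(w)\ge\delta/2$. All vertices of $P_1$ are grounded. A vertex of $P_j$ that is not grounded has at least $\delta M_i/2$ neighbors in $P_i$ for some $i<j$. Put $D=\lceil4/\delta\rceil$. An \emph{ear} is a path of layer vertices, possibly a single vertex, such that at least $N/D^2$ blocks accept both of its ends.

\emph{Step 1: Covering the layers by disjoint ears.} Process the layers in the order $P_{J+1},P_J,\dots,P_1$. Let $w$ be a vertex of the current layer that is not yet covered. If $w$ is grounded, it is an ear by itself. Otherwise we build $D$ paths starting at $w$ and disjoint apart from $w$. Each path repeatedly moves to an unused neighbor in a layer of smaller index, and stops at the first grounded vertex. Two of these paths will form the ear of $w$, and the others are released.

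Such a neighbor is always available. When we move into $P_i$, all earlier ears were started in layers of index greater than $i$, and each of them has at most two vertices in $P_i$. So by \eqref{eq:hierarchy} the number of used vertices in $P_i$ is at most
\[
2\Big(J+\sum_{t>i}M_t\Big)+D<\frac{\delta M_i}2.
\]
If block $B_i$ accepts $d_i$ of the $D$ endpoints, then $\sum_id_i\ge D\delta N/2\ge2N$. Hence $\sum_i\binom{d_i}2\ge\sum_i(d_i-1)\ge N$. So some two endpoints are accepted by at least $N/D^2$ common blocks, and the corresponding two paths form an ear through $w$.

\emph{Step 2: Inserting the ears.} There are at most $c_0$ ears and $N$ is large. So we can assign to the ears distinct blocks, each accepting both ends of its ear. By Observation~\ref{obs:rotate}, such a block is spanned by a path from $x_2$ to $y_a$. Join $x_2$ to one end of the ear and $y_a$ to the other. The graph is now covered by $N$ disjoint cycles, one for each block, and each cycle contains all incoming and outgoing marks of its block.

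\emph{Step 3: Merging the cycles.} For $i=1,\dots,N-1$, take an outgoing mark $(x,y)$ of $B_i$ and an incoming mark $(x',y')$ of $B_{i+1}$ that witness $L_i$. Replace the edges $xy$ and $x'y'$ by $xx'$ and $yy'$. Neither deleted edge was removed earlier, so this merges the cycle through $B_1,\dots,B_i$ with the cycle through $B_{i+1}$. We end with a Hamilton cycle.

The resulting cycle is determined by the ears and their blocks, for which there are $O(n^{c_0})$ choices, and by one of $b$ witnesses for each link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:layers} and~\ref{lem:free}, the graph is good with $\nu$-probability at least $2^{-J}-\delta\ge2^{-J-1}$. Since $g^*\le1$, Lemma~\ref{lem:layers} gives
\[
\Pr[G\text{ is good}]\ge2^{-J-1}\,\E[g^*CL]=\Omega\big((\alpha^s/6)^N\big).
\]
By symmetry, all Hamilton cycles of $K_n$ are present with the same probability. By Lemma~\ref{lem:assemble} and $N\le n/s$, this probability is
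\[
\Omega\Big(n^{-c_0}\big(\alpha^s/(6b)\big)^N\Big)=\Omega\Big(n^{-c_0}\big(\alpha(6b)^{-1/s}\big)^n\Big).
\]
There are $(n-1)!/2$ Hamilton cycles, and $\alpha(6b)^{-1/s}>p-\eps$. So their expected number is at least $(p-\eps)^n\,n!$ for all large $n$. The last assertion of the theorem follows by averaging over the cycles.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:thresholds} and~\ref{cor:partite}]
Corollary~\ref{cor:thresholds} combines Proposition~\ref{prop:lower} with Theorem~\ref{thm:main}. For Corollary~\ref{cor:partite}, choose one vertex from each part uniformly and independently. The induced graph is a coloring model with edge probabilities at least $p$. Its expected number of Hamilton cycles is the number of cycles in question divided by $\prod_i|V_i|$.
\end{proof}

\end{document}
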